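\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\pf}{{\it Proof:}\ }
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\title{Distributed Optimization Over Unbalanced Dependent Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider distributed convex optimization when each agent observes only a weighted sum of its neighbors' messages. The weights are random, unknown, and may react to the messages. We prove that no balance condition on the weights is needed. A push-sum iteration with randomly redrawn masses converges almost surely to an optimizer on every conditionally connected network, without stochastic weight matrices, out-degrees, or labels. If information floods the network within $D$ steps, the error after $T$ steps is $O(\sqrt{D/T})$. We also prove a matching converse for all solvers. With messages in $\R^m$ and sufficiently many agents, the error is $\Omega(\sqrt{D/(mT)})$ on some one-dimensional problem. This holds even for weights that are doubly stochastic in expectation and, for large $T/D$, even for weights arbitrarily close to exact averaging.
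\end{abstract}

\section{Introduction}

Many estimation, learning, and control tasks ask $n$ agents to minimize $F(z)=\frac1n\sum_{i=1}^n f_i(z)$, where $f_i$ is known to agent $i$ alone. The standard method combines a local subgradient step with a weighted average of the neighbors' estimates \cite{NO09}. Its correctness rests on doubly stochastic weights. On an unbalanced network, some agents have more influence than others and the method minimizes the wrong function. Balance is hard to enforce when links are directed or unreliable.

One remedy is to correct the imbalance with auxiliary variables. Subgradient-push \cite{KDG,NO15} does this for column-stochastic weights, so every sender must know how many agents receive its message. For row-stochastic weights, the correction is known for fixed graphs \cite{MA,Xi}. For time-varying graphs, it is achieved by the epigraph method of \cite{Xie} and by the recent protocol PULM \cite{PULM}. All of these row-stochastic methods require distinct labels and append an $n$-dimensional vector to every message. Moreover, the worst-case guarantees of \cite{NO15,PULM} are exponential in $n$.

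A second remedy is to rely on randomness. For i.i.d.\ row-stochastic weights, it is enough that they be column-stochastic in expectation \cite{MBF}. Aghajan and Touri \cite{AT} extended this to dependent networks that are column-stochastic in conditional expectation. This is still an exact balance condition, and it can be destroyed by links that fail at different rates or in bursts. The issue is most acute in over-the-air aggregation \cite{MSR,Mich}, where a receiver sees only a superposition of messages with unknown gains.

In this paper, we determine what can be achieved with unknown weights and no balance. We show that anonymous agents can solve the problem on every conditionally connected dependent network by sending one extra scalar. For row-stochastic weights, even this scalar and all divisions can be avoided. We bound the error and the online regret in terms of the flooding time, with polynomial dependence on $n$. Finally, we show that the resulting rate is the best rate independent of $n$ for \emph{any} solver with messages of fixed dimension. The converse allows labels, unlimited computation, and arbitrary encodings into exact real numbers. It also shows that, in this model, balance in expectation does not improve the worst-case rate.

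Several ingredients are borrowed. Exponential draws combined with minimum-consensus are used for averaging in \cite{MS,CL}. When individual messages can be compared, that technique selects a uniformly random agent, after which one can apply the randomized incremental method of \cite{NB}. Our solvers make this selection through unknown linear mixing, using the ratio of two channels as in \cite{KDG,MSR}. The regret analysis follows \cite{Zink}. The pivots in our converse are related to barycentric spanners \cite{AK}. We are not aware of an earlier use of such pivots to cancel messages.

Section~\ref{sec:problem} states the model and the main results. Section~\ref{sec:frame} analyzes the mixing dynamics without subgradient steps. Section~\ref{sec:conv} proves convergence and the rates, and Section~\ref{sec:lower} proves the converse. Section~\ref{sec:concl} concludes.

\textbf{Notation and Basic Terminology:} We write $[n]=\{1,\dots,n\}$, $e$ for the all-one vector, and $e_i$ for the $i$th unit vector. The norm $\|\cdot\|$ is Euclidean, $\Pi_\X$ is the projection onto $\X$, and logarithms are natural. A stochastic vector is nonnegative with entries summing to one. A matrix is row-stochastic if its rows are stochastic vectors, and doubly stochastic if its columns are as well. All decision rules and subgradient selections are measurable.

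\section{Problem Formulation and Main Results}\label{sec:problem}

\subsection{General Framework}

There are $n\ge2$ agents, and their goal is to minimize $F=\frac1n\sum_i f_i$ over a common closed convex set $\X\subseteq\R^d$.

\begin{assumption}[Objective Functions]\label{as:f}
Each $f_i:\R^d\to\R$ is convex, with subgradients of norm at most $G$. The set $\Z$ of minimizers of $F$ over $\X$ is non-empty. We denote the minimum value by $F^*$.
\end{assumption}

At step $t=1,2,\dots$, each agent $j$ transmits a message $u_j\in\R^m$, and agent $i$ observes only
\begin{equation}\label{eq:channel}
\sum_{j=1}^n w_{ij}(t)\,u_j .
\end{equation}
The random matrix $W(t)=[w_{ij}(t)]$ is not known to the agents. A \emph{solver with $m$-dimensional messages} is any rule that computes an agent's messages and estimates from its own function, its past observations, and random coins.

The sequence $\{W(t)\}$ is adapted to a filtration $\{\F(t)\}$. We let $\F(t)$ contain all coins tossed before step $t+1$. Thus $W(t+1)$ may depend on the whole past, including the messages that it is about to carry. Each new coin is independent of everything that precedes it.

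Fix $\eta\in(0,1]$. The set of agents reached from agent $j$ since time $t$ is defined by $S_j(t,t)=\{j\}$ and
\[
S_j(t,\tau+1)=S_j(t,\tau)\cup\{i\mid w_{il}(\tau+1)\ge\eta\text{ for some }l\in S_j(t,\tau)\}.
\]
Let $\varphi(\ell)$ be the least number such that $\Pr(S_j(t,t+\ell)\ne[n]\mid\F(t))\le\varphi(\ell)$ almost surely, for all $t$ and $j$.

\begin{assumption}[Conditional Connectivity]\label{as:w}
Each $W(t)$ is nonnegative, with row sums at most a constant $\Gamma$. There exist $\eta$ and an integer $D$ such that $\varphi(D)\le\frac12$.
\end{assumption}

A convenient sufficient condition concerns cuts. We call the network \emph{$(B,p,\eta)$-connected} if, for all $t$ and all non-empty $S\subsetneq[n]$,
\[
\Pr\big(w_{ij}(\tau)\ge\eta\text{ for some }j\in S,\ i\notin S,\ \tau\in(t,t+B]\ \big|\ \F(t)\big)\ge p>0 .
\]

\begin{assumption}[Step-size]\label{as:a}
The deterministic step-sizes satisfy $\alpha(k)>0$, $\sum_k\alpha(k)=\infty$, and $\sum_k\alpha^2(k)<\infty$.
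\end{assumption}

\subsection{Our Contribution}

Time is divided into frames. Frame $k\ge1$ consists of the $\ell_k$ steps after time $t_k$, where $t_1=0$ and $t_{k+1}=t_k+\ell_k$. Agent $i$ enters frame $k$ with an estimate $\bx_i(k)\in\X$ and forms the \emph{proposal}
\begin{equation}\label{eq:prop}
\bp_i(k)=\Pi_\X\big(\bx_i(k)-\alpha(k)\bg_i(k)\big),
\end{equation}
where $\bg_i(k)$ is a subgradient of $f_i$ at $\bx_i(k)$. The proposals are then mixed by one of two rules.

\medskip\noindent\textbf{Mass rule.} Agent $i$ draws an exponential variable $\xi_i$ of mean one and sets $(\bs_i,y_i)=\exp(M_k\xi_i)\,(\bp_i(k),1)$, where $M_k>0$ is a parameter. At each step of the frame it transmits $(\bs_i,y_i)$ and updates
\begin{equation}\label{eq:mass}
(\bs_i,y_i)\leftarrow(\bs_i,y_i)+\sum_{j=1}^n w_{ij}(t)\,(\bs_j,y_j).
\end{equation}
At the end of the frame it sets $\bx_i(k+1)=\bs_i/y_i$.

\medskip\noindent\textbf{Waiting rule} (for row-stochastic weights). Agent $i$ draws $\xi_i$ uniformly from $(0,1)$ and sets $\bs_i=\bp_i(k)$. It transmits $\bs_i$ at every step. It keeps $\bs_i$ fixed for the first $\lfloor\ell_k\xi_i\rfloor$ steps, and afterwards updates $\bs_i\leftarrow\frac12\big(\bs_i+\sum_jw_{ij}(t)\bs_j\big)$. At the end of the frame it sets $\bx_i(k+1)=\bs_i$.

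\medskip
The first result uses no knowledge of $n$ or of the network.

\begin{theorem}\label{thm:conv}
Let Assumptions~\ref{as:f}--\ref{as:a} hold. Use the mass rule with $\ell_k=\lceil\log^2(k+1)\rceil$ and $M_k=k^2$ or, if the weights are row-stochastic, the waiting rule with $\ell_k=k^2$. Then, for all initial estimates in $\X$, there is a random vector $z^*\in\Z$ such that $\lim_{k\to\infty}\bx_i(k)=z^*$ almost surely for all $i\in[n]$.
\end{theorem}

We state the rate in the more general online setting. At step $t$, agent $i$ plays its current estimate $x_i^t$ and then learns a convex loss $f_{i,t}$ with subgradients of norm at most $G$. The losses may depend on the past. With $F_t=\frac1n\sum_if_{i,t}$, the regret of agent $j$ is
\[
\mathrm{Reg}_j(T)=\sum_{t=1}^TF_t(x_j^t)-\min_{z\in\X}\sum_{t=1}^TF_t(z).
\]
During frame $k$, agent $i$ plays $\bx_i(k)$ and accumulates the sum $\bh_i(k)$ of the subgradients of its losses at this point. In \eqref{eq:prop}, we replace $\bg_i(k)$ by $\bh_i(k-1)$, where $\bh_i(0)=0$.

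\begin{theorem}\label{thm:rate}
Let Assumption~\ref{as:w} hold, let $\X$ have diameter $R<\infty$, and let $\ell$ satisfy $\varphi(\ell)\le\frac1{2T}$. Run the mass rule from a common initial point with
\[
\ell_k=\ell,\qquad M_k=2T\Big(1+\ell\log\frac{1+\Gamma}{\eta}\Big),\qquad \alpha(k)=\frac{R}{G\ell\sqrt{\lceil T/\ell\rceil}}.
\]
Then $\E[\mathrm{Reg}_j(T)]\le12RG\sqrt{\ell T}$ for all $j$. In particular, if $f_{i,t}=f_i$ for all $t$, then $\hat x_j=\frac1T\sum_{t\le T}x_j^t$ satisfies
\[
\E[F(\hat x_j)]-F^*\le12RG\sqrt{\ell/T}.
\]
\end{theorem}

One may always take $\ell=D\lceil\log_2 2T\rceil$, and one may take $\ell=D$ if $\varphi(D)=0$. The converse applies to every solver, including those that use labels, shared coins, and the values of $n$, $D$, and $T$.

\begin{theorem}\label{thm:lower}
Let $K=\lfloor T/D\rfloor\ge1$ and $n\ge1600\,mK$. For every solver with $m$-dimensional messages, there exist $b_1,\dots,b_n\in\{0,1\}$ and a row-stochastic network with $\varphi(D)=0$ such that, for $\X=[0,1]$ and $f_i(z)=|z-b_i|$, the estimate $\hat x$ of agent $1$ after $T$ steps satisfies
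\[
\E[F(\hat x)]-F^*\ge\frac1{160\sqrt{mK}}\ge\frac1{160}\sqrt{\frac{D}{mT}}.
\]
The matrix $W(t)$ is the identity unless $D$ divides $t$. The network can be chosen to have either one of the following properties.
\begin{enumerate}[(a)]
\item $\E[W(t)\mid\F(t-1)]$ is doubly stochastic for all $t$.
\item For a prescribed $\kappa\in(0,1)$, all entries of $W(t)$ are at least $(1-\kappa)/n$ whenever $D$ divides $t$. This option requires $K\ge K_0(m,\kappa)$.
\end{enumerate}
\end{theorem}

We discuss four consequences before turning to the proofs.

\textbf{1. Arbitrary link failures}: Take a deterministic schedule in which every cut is crossed in each direction, by a link of weight at least $\eta$, during every $B$ consecutive steps. Suppose that each scheduled link works with conditional probability at least $p$. The network is then $(B,p,\eta)$-connected, however asymmetric, bursty, or state-dependent the failures are. The mass rule does not require anyone to detect them. By Lemma~\ref{lem:cut}, our assumptions also cover every network of \cite{AT}, although our solver differs from the one analyzed there.

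\textbf{2. Optimal rates}: Theorems~\ref{thm:rate} and~\ref{thm:lower} show that, for fixed $d$ and fixed $m\ge d+1$, the best rate independent of $n$ on networks with $\varphi(D)=0$ is $\Theta(\sqrt{D/T})$. In contrast, one step of exact averaging solves the instances of Theorem~\ref{thm:lower}. The theorem also shows that an error below $1/(4\sqrt n)$ requires $mK>n/1600$. Hence, at high accuracy, the $n$-dimensional messages of \cite{Xie,PULM} can only be traded for a number of floods proportional to $n$.

On a $(B,p,\eta)$-connected network, Lemma~\ref{lem:cut} allows $\ell=B\lceil2(n+\log2T)/p\rceil$, and $\ell=(n-1)B$ if $p=1$. The regret is therefore $O(RG\sqrt{nBT/p})$ when $p=1$ or $n\ge\log T$. Guarantees in terms of the flooding time were known for methods that relay individual subgradients \cite{Hsieh}, whereas our messages have $d+1$ entries. A delay argument of the type used in \cite{Wan} shows that the dependence on each of $n$, $B$, $p$, and $T$ is optimal.

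\begin{proposition}\label{prop:online}
For all $n,B,p,T$, there are a doubly stochastic $(B,p,\frac13)$-connected network and random linear losses such that every solver, with messages of any dimension, has
\[
\E[\mathrm{Reg}_1(T)]\ge\frac{RGT}{4\sqrt{2+6pT/(nB)}}.
\]
\end{proposition}

\textbf{3. The exact connectivity threshold}: Call a network \emph{exogenous} if it is generated independently of the agents' coins, functions, and messages. For such networks, the sum of the weights across a cut need not even diverge.

\begin{proposition}\label{prop:threshold}
Let $\{W(t)\}$ be an exogenous sequence of nonnegative random matrices, and let $\X$ contain at least two points. The following are equivalent.
\begin{enumerate}[(i)]
\item Almost surely, for every non-empty $S\subsetneq[n]$, there are infinitely many $t$ with $w_{ij}(t)>0$ for some $j\in S$ and $i\notin S$.
\item For every starting time, some solver makes all estimates converge almost surely to a point of $\Z$, for all objectives satisfying Assumption~\ref{as:f}.
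\end{enumerate}
Under (i), one can use the mass rule with $\ell_k$ and $M_k$ depending only on the starting time and the law of the network.
\end{proposition}

\textbf{4. The need for coins}: Anonymous agents cannot do without randomization. The following example is an instance of the symmetry obstruction in \cite{HT}.

\begin{example}
Let $f(z)=|z|$ and $\tilde f(z)=|z-1|$. In one system, three agents hold $(f,f,\tilde f)$ and all rows of $W(t)$ equal $(\frac14,\frac14,\frac12)$. In another, they hold $(f,\tilde f,\tilde f)$ and all rows equal $(\frac12,\frac14,\frac14)$. In both, an agent observes the midpoint of the messages of the two types. A deterministic anonymous solver started from a common point thus behaves identically in the two systems. However, the minimizers are $0$ and $1$, respectively.
\end{example}

\section{Autonomous Dynamics Within a Frame}\label{sec:frame}

We first record how quickly information spreads. Since $S_j(t,\tau)\supseteq S_j(t',\tau)$ for $t\le t'\le\tau$, conditioning on consecutive intervals of length $D$ gives
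\begin{equation}\label{eq:phi}
\varphi(\ell)\le2^{-\lfloor\ell/D\rfloor}.
\end{equation}

\begin{lemma}\label{lem:cut}
\begin{enumerate}[(a)]
\item A $(B,p,\eta)$-connected network has $\varphi(\ell)\le\exp(n-\frac p2\lfloor\ell/B\rfloor)$. If $p=1$, then $\varphi((n-1)B)=0$.
\item Suppose, as in \cite{AT}, that $W(t)$ is row-stochastic, that $\E[W(t)\mid\F(t-1)]$ is doubly stochastic, and that for every $s$ the entries exceeding $\gamma$ in the matrices $\E[W(\tau)\mid\F(sB)]$, $sB<\tau\le(s+1)B$, form a graph with a spanning rooted tree. Then the network is $(2B,\frac{\gamma}{2n},\frac{\gamma}{2n^2})$-connected.
\end{enumerate}
\end{lemma}
\pf See the Appendix. \qed

Under either rule, there is a random row-stochastic matrix $A(k)=[a_{ij}(k)]$ such that
\begin{equation}\label{eq:A}
\bx_i(k+1)=\sum_{j=1}^na_{ij}(k)\,\bp_j(k).
\end{equation}
Let $\Hk$ be the $\sigma$-algebra of everything that precedes the draws of frame $k$. The \emph{winner} $I_k$ is the agent with the largest draw. It is uniform on $[n]$ and independent of $\Hk$. Define
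\[
\rho_k=\max_{i\in[n]}\big(1-a_{iI_k}(k)\big)\in[0,1].
\]
If $\rho_k$ is small, then $A(k)$ is close to $ee_{I_k}^T$, whose conditional expectation is $\frac1nee^T$. The next two lemmas show that the network cannot prevent this, although it sees the draws. In this sense, the agents manufacture the balance that is assumed in \cite{AT}.

\begin{lemma}\label{lem:mass}
For the mass rule, let $\Phi=(I+W(t_{k+1}))\cdots(I+W(t_k+1))$, where $I$ is the identity matrix. For every $r\ge0$,
\begin{equation}\label{eq:massgen}
\E[\rho_k]\le\Pr\Big(\sum_j\Phi_{ij}>\exp(r)\,\Phi_{iI_k}\text{ for some }i\Big)+\frac{r+1}{M_k}.
\end{equation}
Under Assumption~\ref{as:w}, $\E[\rho_k]\le\varphi(\ell_k)+\big(1+\ell_k\log\frac{1+\Gamma}{\eta}\big)/M_k$.
\end{lemma}
\pf By \eqref{eq:mass},
\[
a_{ij}(k)=\frac{\Phi_{ij}\exp(M_k\xi_j)}{\sum_l\Phi_{il}\exp(M_k\xi_l)}.
\]
Let $\Lambda$ be the gap between the two largest draws. By memorylessness, $\Lambda$ is exponential with mean one, so its density is at most one. Outside the event in \eqref{eq:massgen}, we have $\rho_k\le\min\{1,\exp(r-M_k\Lambda)\}$. The expectation of this bound is at most
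\[
\int_0^\infty\min\{1,\exp(r-M_kx)\}\,dx=\frac{r+1}{M_k},
\]
which proves \eqref{eq:massgen}.

Under Assumption~\ref{as:w}, the row sums of $\Phi$ are at most $(1+\Gamma)^{\ell_k}$. Induction on the number of steps gives $\Phi_{ij}\ge\eta^{\ell_k}$ for $i\in S_j(t_k,t_{k+1})$. Since $I_k$ is $\F(t_k)$-measurable, $S_{I_k}(t_k,t_{k+1})=[n]$ with probability at least $1-\varphi(\ell_k)$. Now take $r=\ell_k\log\frac{1+\Gamma}\eta$. \qed

\begin{lemma}\label{lem:wait}
Let Assumption~\ref{as:w} hold with row-stochastic weights, and let $c=\frac12(\eta/2)^D$. For the waiting rule, $\E[\rho_k]\le n(D+1)/(c\,\ell_k)$.
\end{lemma}
\pf Let $\Lambda$ be the gap between the two largest draws. Its density is $n(1-x)^{n-1}\le n$. The winner is the only waiting agent during an $\F(t_k)$-measurable interval of $N$ steps, where $|N-\ell_k\Lambda|<1$.

Let $\delta_i$ be one minus the current coefficient of the winner's proposal in $\bs_i$. Each step multiplies the vector $\delta$ by a row-stochastic matrix, so $\max_i\delta_i$ never increases. Also, $\delta_{I_k}=0$ as long as the winner waits.

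The interval contains $\lfloor N/D\rfloor$ disjoint groups of $D$ consecutive steps. In each group, the winner reaches all agents with conditional probability at least $\frac12$. When it does, column $I_k$ of the product of the group's update matrices has all entries at least $(\eta/2)^D$. The maximum of $\delta$ then shrinks by the factor $1-(\eta/2)^D$. Therefore,
\[
\E[\rho_k\mid\F(t_k)]\le(1-c)^{\lfloor N/D\rfloor}.
\]
Each value of $\lfloor N/D\rfloor$ confines $\ell_k\Lambda$ to an interval of length $D+1$, and so has probability at most $n(D+1)/\ell_k$. Summing the geometric series finishes the proof. \qed

\section{Convergence Analysis of the Main Dynamics}\label{sec:conv}

We compare the estimates with the sequence of winning proposals,
\[
v(1)=\bx_1(1),\qquad v(k+1)=\bp_{I_k}(k),\qquad\Delta_k=\max_i\|\bx_i(k)-v(k)\|.
\]
Both $v(k)$ and $\Delta_k$ are $\Hk$-measurable. From \eqref{eq:A},
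\begin{equation}\label{eq:Delta}
\Delta_{k+1}\le\rho_k\max_{i,j}\|\bp_i(k)-\bp_j(k)\|.
\end{equation}
We use the Robbins--Siegmund theorem \cite{RS} in the following form. Let $V_k,\beta_k,\zeta_k,\chi_k$ be nonnegative and $\Hk$-measurable, with $\E[V_{k+1}\mid\Hk]\le(1+\beta_k)V_k-\zeta_k+\chi_k$. If $\sum_k(\beta_k+\chi_k)<\infty$ almost surely, then $V_k$ converges and $\sum_k\zeta_k<\infty$ almost surely.

\begin{lemma}\label{lem:conv}
Under Assumptions~\ref{as:f} and~\ref{as:a}, if $\sum_k\E[\rho_k]<\infty$, then all $\bx_i(k)$ converge almost surely to the same point of $\Z$.
\end{lemma}
\pf Almost surely, $\sum_k\rho_k<\infty$. Projection is nonexpansive, so $\|\bp_i(k)-v(k)\|\le\Delta_k+\alpha(k)G$. Hence \eqref{eq:Delta} gives
\[
\Delta_{k+1}\le2\rho_k(\Delta_k+\alpha(k)G).
\]
Eventually $2\rho_k\le\frac12$, so $\{\Delta_k\}$ is bounded. The same inequality then yields $\sum_k\Delta_k<\infty$ almost surely.

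Fix $z\in\Z$. Since $I_k$ is uniform and independent of $\Hk$, the subgradient inequality gives
\begin{align*}
\E[\|v(k+1)-z\|^2\mid\Hk]
&\le\frac1n\sum_{i=1}^n\Big(\|\bx_i(k)-z\|^2-2\alpha(k)\big(f_i(\bx_i(k))-f_i(z)\big)\Big)+\alpha^2(k)G^2\\
&\le(1+\Delta_k)\|v(k)-z\|^2-2\alpha(k)\big(F(v(k))-F^*\big)+\chi_k,
\end{align*}
where $\chi_k=\Delta_k+\Delta_k^2+2\alpha(k)G\Delta_k+\alpha^2(k)G^2$ is almost surely summable. By the Robbins--Siegmund theorem, $\|v(k)-z\|$ converges and $\sum_k\alpha(k)(F(v(k))-F^*)<\infty$ almost surely.

Apply this to a countable dense subset of $\Z$. By the triangle inequality, on one event of probability one, $\|v(k)-z\|$ converges for every $z\in\Z$. On this event, $\{v(k)\}$ is bounded. Since $\sum_k\alpha(k)=\infty$, we also have $\liminf_kF(v(k))=F^*$. Thus a subsequence converges to some $z^*\in\Z$. As $\|v(k)-z^*\|$ converges, its limit is zero. Finally, $\Delta_k\to0$. \qed

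{\it Proof of Theorem~\ref{thm:conv}:} For the stated parameters, \eqref{eq:phi} and Lemmas~\ref{lem:mass} and~\ref{lem:wait} give $\sum_k\E[\rho_k]<\infty$. Apply Lemma~\ref{lem:conv}. \qed

{\it Proof of Proposition~\ref{prop:threshold}:} Assume (i). From any starting time, the product of the matrices $I+W(t)$ almost surely becomes and remains entrywise positive. Given $t_k$, we can therefore choose $\ell_k$ and $r_k\ge0$ with the following property: with probability at least $1-2^{-k}$, every row sum of $\Phi$ is at most $\exp(r_k)$ times its smallest entry. With $M_k=2^k(r_k+1)$, inequality \eqref{eq:massgen} gives $\E[\rho_k]\le2^{1-k}$. Lemma~\ref{lem:conv} yields (ii).

If (i) fails, there are a set $S$ and a time after which, with positive probability, no agent outside $S$ receives from $S$. Start at that time. Let $f_i=0$ outside $S$, and let $f_i(z)=\|z-z_0\|$ on $S$, for some $z_0\in\X$. On the event just described, the estimates outside $S$ do not depend on $z_0$. They cannot converge to $z_0$ for two different choices of $z_0$, so (ii) fails. \qed

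{\it Proof of Theorem~\ref{thm:rate}:} The regret never exceeds $RGT$, so we may assume $\ell\le T$. Let $K=\lceil T/\ell\rceil$ and $H=\ell G$, so that $\alpha=R/(H\sqrt K)$. Extend the losses by zero after step $T$, and set $\rho_0=0$. We have $\|\bh_i(k)\|\le H$. Lemma~\ref{lem:mass} gives $\E[\rho_k]\le1/T\le1/K$, and \eqref{eq:Delta} gives $\Delta_k\le R\rho_{k-1}$. Consequently,
\begin{equation}\label{eq:step}
\big\|v(k+1)-\Pi_\X\big(v(k)-\alpha\bh_{I_k}(k-1)\big)\big\|\le R\rho_{k-1}.
\end{equation}
In particular, $\|v(k+1)-v(k)\|\le\alpha H+R\rho_{k-1}$.

Let $\bar\bh(k)=\frac1n\sum_i\bh_i(k)$. For every $z\in\X$, the Lipschitz bound and the subgradient inequality give
\begin{align}
\sum_{t\text{ in frame }k}\big(F_t(\bx_j(k))-F_t(z)\big)
&\le2HR\rho_{k-1}+\frac1n\sum_i\ip{\bh_i(k),\bx_i(k)-z}\nonumber\\
&\le4HR\rho_{k-1}+\alpha H^2+\ip{\bar\bh(k),v(k+1)-z}.\label{eq:frame}
\end{align}
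Next, \eqref{eq:step} and the bound on the diameter imply
\[
\|v(k+1)-z\|^2\le\|v(k)-z\|^2-2\alpha\ip{\bh_{I_k}(k-1),v(k)-z}+\alpha^2H^2+2R^2\rho_{k-1}.
\]
Summing over $k=2,\dots,K+1$, we obtain
\begin{equation}\label{eq:tele}
\sum_{k=2}^{K+1}\ip{\bh_{I_k}(k-1),v(k)-z}\le\frac{R^2}{2\alpha}+\frac{K\alpha H^2}2+\frac{R^2}\alpha\sum_{k=1}^K\rho_k.
\end{equation}
The vectors $\omega_k=\bar\bh(k-1)-\bh_{I_k}(k-1)$ are martingale differences with $\E[\omega_k\mid\Hk]=0$ and $\E\|\omega_k\|^2\le H^2$. Writing $v(k)-z=(v(k)-v(1))+(v(1)-z)$, we get
\begin{equation}\label{eq:noise}
\E\Big[\max_{z\in\X}\sum_{k=2}^{K+1}\ip{\omega_k,v(k)-z}\Big]\le R\,\E\Big\|\sum_{k=2}^{K+1}\omega_k\Big\|\le RH\sqrt K.
\end{equation}
Now sum \eqref{eq:frame} over $k\le K$, and use \eqref{eq:tele} and \eqref{eq:noise}:
\[
\E[\mathrm{Reg}_j(T)]\le4HR+\frac32K\alpha H^2+\frac{3R^2}{2\alpha}+RH\sqrt K\le8RH\sqrt K.
\]
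Since $K\le2T/\ell$, this is at most $12RG\sqrt{\ell T}$. The bound for $\hat x_j$ follows from convexity. \qed

\section{Limits of Averaging-Based Solvers}\label{sec:lower}

A real number can carry unlimited information, and Theorem~\ref{thm:lower} requires every message to be delivered with positive weight. Counting bits therefore cannot prove the theorem. Instead, we let the network use a few large messages to cancel the information in all the others \emph{exactly}.

Consider one communication step. Agent $i$ holds a bit $b_i$ and sends $u_i^{b_i}$, where $u_i^0,u_i^1\in\R^m$ are given. Some agents, including agent $1$, are \emph{exposed}, which means that their bits have been read. The \emph{candidates} are the actual messages of the exposed agents and both possible messages of the others.

Start with the single \emph{pivot} $c_0=u_1^{b_1}$. While some candidate lies outside the affine hull of the pivots, choose a farthest one, breaking ties by a fixed rule, and proceed as follows.
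\begin{enumerate}[(i)]
\item If it belongs to an exposed agent, make it the next pivot.
\item If it is the message $u_i^b$ of an unexposed agent $i$, expose that agent. Make it the next pivot if $b_i=b$.
\end{enumerate}
Each iteration adds a pivot or exposes an agent, and the set of candidates only shrinks. The procedure ends with pivots $c_0,\dots,c_q$, where $q\le m$. They are actual messages of distinct agents. Let $U$ be the set of agents that remain unexposed.

\begin{lemma}\label{lem:cancel}
Let $\kappa\in(0,1)$ and $\beta=\kappa/\big((1-\kappa)2^mm(m+1)\big)$. There are a point $y^\circ\in\R^m$ and numbers $\mu_{ia}\in[-1,1]$, determined by the possible messages and the exposed bits, with the following property. If
\begin{equation}\label{eq:good}
Z_a=\frac1n\sum_{i\in U}\Big(b_i-\frac12\Big)\mu_{ia}\quad\text{satisfies}\quad|Z_a|\le\beta\quad\text{for }a=1,\dots,q,
\end{equation}
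then some stochastic vector $\pi^\circ$, with all entries at least $(1-\kappa)/n$, satisfies $\sum_i\pi_i^\circ u_i^{b_i}=y^\circ$.
\end{lemma}
\pf Let $o_1,\dots,o_q$ be the Gram--Schmidt orthonormalization of $c_1-c_0,\dots,c_q-c_0$. The number $h_a=\ip{c_a-c_0,o_a}>0$ is the distance from $c_a$ to the affine hull of the earlier pivots. By the choice of $c_a$, every final candidate $u$, and in particular every pivot, satisfies $|\ip{u-c_0,o_a}|\le h_a$.

Write $u-c_0=\sum_a\lambda_a(c_a-c_0)$. The inner product with $o_a$ gives $|\lambda_a|\le1+\sum_{a'>a}|\lambda_{a'}|$. Hence $|\lambda_a|\le2^{q-a}\le2^{m-1}$. For $i\in U$, we may therefore write
\[
u_i^1-u_i^0=2^m\sum_{a=1}^q\mu_{ia}(c_a-c_0),\qquad|\mu_{ia}|\le1.
\]
Define
\[
\bar u=\frac1n\Big(\sum_{i\notin U}u_i^{b_i}+\sum_{i\in U}\frac{u_i^0+u_i^1}2\Big),\qquad y^\circ=(1-\kappa)\bar u+\frac\kappa{q+1}\sum_{a=0}^qc_a.
\]
The mean of the actual messages equals $\bar u+2^m\sum_aZ_a(c_a-c_0)$. Set
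\[
\nu_a=\frac1{q+1}-\frac{(1-\kappa)2^m}{\kappa}Z_a\quad(1\le a\le q),\qquad\nu_0=1-\sum_{a=1}^q\nu_a.
\]
Under \eqref{eq:good}, each correction term has absolute value at most $1/(m(m+1))$. Thus $\nu_0,\dots,\nu_q$ are nonnegative. Give every agent the weight $(1-\kappa)/n$, and give the sender of $c_a$ the additional weight $\kappa\nu_a$. The terms containing $Z_a$ cancel, and the weighted sum is $y^\circ$. \qed

{\it Proof of Theorem~\ref{thm:lower}:} Let $\varepsilon=1/(10\sqrt{mK})$. Draw a uniform sign $\sigma\in\{-1,1\}$ and, given $\sigma$, independent bits with $\Pr(b_i=1)=\frac12+\sigma\varepsilon$. We bound the error averaged over these bits, using networks that do not depend on $\sigma$. Some fixed choice of the bits then attains the bound. Call the $K$ multiples of $D$ up to $T$ the \emph{active} steps. In case (a), fix $\kappa$ so close to one that $\beta\ge\frac12$. Then \eqref{eq:good} always holds.

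\smallskip\noindent\emph{A reference execution.} Initially, only agent $1$ is exposed. At an inactive step, each agent observes its own message. At an active step, we compute $u_i^0$ and $u_i^1$ by running agent $i$ with either bit on the earlier common observations, and we carry out the pivot procedure. In case (b), all agents then observe $y^\circ$. In case (a), we draw an independent uniform $J\in[n]$ and expose agent $J$, and all agents observe
\begin{equation}\label{eq:obs}
\Big(1-\frac1n\Big)u_J^{b_J}+\frac1ny^\circ.
\end{equation}
Condition on the solver's coins and on the indices $J$. By induction, the common observations and the next agent to be exposed are functions of the bits exposed so far. Hence, given $\sigma$ and the exposure history, the unexposed bits remain independent with their original law.

Each exposure in step (ii) produces a pivot with conditional probability at least $\frac12-\varepsilon\ge\frac13$. An active step creates at most $m$ new pivots. For either sign, the expected total number of exposures is thus at most $1+K(3m+1)\le5mK$. The Kullback--Leibler divergence between the two laws of a bit is
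\[
2\varepsilon\log\frac{1+2\varepsilon}{1-2\varepsilon}\le\frac{8\varepsilon^2}{1-4\varepsilon^2}\le9\varepsilon^2.
\]
By the chain rule, the divergence between the two laws of the exposure history is at most $45mK\varepsilon^2=0.45$. By Pinsker's inequality, their total variation distance is less than $\frac12$.

Call $\hat x$ \emph{wrong} if $\sigma=1$ and $\hat x\le\frac12$, or if $\sigma=-1$ and $\hat x>\frac12$. The estimate of agent $1$ is a function of the exposure history. In the reference execution, it is therefore wrong with probability at least $\frac14$.

\smallskip\noindent\emph{Realization in case (b).} At an active step, the network runs the pivot procedure and uses $W(t)=e(\pi^\circ)^T$. If \eqref{eq:good} ever fails, it uses $\frac1nee^T$ at that and all later multiples of $D$. Until such a failure, the actual execution equals the reference execution.

In the reference execution, given $\sigma$ and the exposure history, we have $|\E Z_a|\le\varepsilon$. If $\varepsilon\le\beta/2$, Hoeffding's inequality and a union bound show that a failure occurs with probability at most
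\[
2mK\exp(-n\beta^2/2)\le2mK\exp(-800\,mK\beta^2).
\]
Choose $K_0(m,\kappa)$ so that, for $K\ge K_0$, we have $\varepsilon\le\beta/2$ and this bound is at most $\frac1{16}$.

\smallskip\noindent\emph{Realization in case (a).} At an active step, the network computes $\pi^\circ$, draws $J$ with $\Pr(J=i)=(1-\pi_i^\circ)/(n-1)$, exposes agent $J$, and uses
\[
W(t)=e\pi^T,\qquad\pi=\Big(1-\frac1n\Big)e_J+\frac1n\pi^\circ.
\]
The observation is \eqref{eq:obs}, and $\E[\pi_i\mid\F(t-1)]=\frac1n(1-\pi_i^\circ)+\frac1n\pi_i^\circ=\frac1n$. The law of $J$ is within total variation distance $1/(n-1)$ of the uniform law. So the actual and reference executions can be coupled to agree, except with probability $K/(n-1)\le\frac1{16}$.

In both cases, we use $\frac1nee^T$ at multiples of $D$ after $T$. All entries at multiples of $D$ are at least $\eta=(1-\kappa)/n^2$, and hence $\varphi(D)=0$. For fixed bits, the network depends only on coins already tossed and on its own randomness, as the model requires.

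\smallskip\noindent\emph{The error.} Let $\bar b=\frac1n\sum_ib_i$. By Chebyshev's inequality, $\sigma(\bar b-\frac12)<\varepsilon/2$ has probability at most $1/(n\varepsilon^2)\le\frac1{16}$. Thus, with probability at least $\frac14-\frac1{16}-\frac1{16}=\frac18$, the actual estimate is wrong and $\sigma(\bar b-\frac12)\ge\varepsilon/2$. On $[0,1]$ we have $F(z)=\bar b+(1-2\bar b)z$, so on this event $F(\hat x)-F^*\ge\varepsilon/2$. The expected error is at least $\varepsilon/16=1/(160\sqrt{mK})$. \qed

\section{Conclusion and Future Research}\label{sec:concl}

We have shown that connectivity alone makes distributed convex optimization solvable over dependent random networks. When flooding takes at most $D$ steps and the messages have fixed dimension, the optimal rate independent of the number of agents is $\sqrt{D/T}$, whether or not the weights are balanced in expectation.

Several questions remain. When flooding times are random, Theorem~\ref{thm:rate} carries a logarithmic term that we have not shown to be necessary. The lower bound uses networks that react to the messages, and it may fail for exogenous networks. Our analysis assumes exact arithmetic. The masses span an exponential range, although their logarithms are typically only polynomial in the parameters. The waiting rule avoids this range but is slower. It would be interesting to find the optimal rate under channel noise and a power constraint.

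\appendix
\section*{Appendix}

{\it Proof of Lemma~\ref{lem:cut}:} For part (a), fix $t$ and $j$, and let $N_s=|S_j(t,t+sB)|$. If $N_s<n$, then $N_{s+1}\ge N_s+1$ with conditional probability at least $p$. This proves the claim for $p=1$. In general, $Y_s=\exp(-N_s)1_{\{N_s<n\}}$ satisfies
\[
\E[Y_{s+1}\mid\F(t+sB)]\le\big(1-p+p\exp(-1)\big)Y_s\le\exp(-p/2)\,Y_s.
\]
Therefore, $\Pr(N_s<n\mid\F(t))\le\exp(n)\,\E[Y_s\mid\F(t)]\le\exp(n-ps/2)$.

For part (b), every interval $(t,t+2B]$ contains a window $(sB,(s+1)B]$. Fix a cut $S$. The rooted tree contains an edge that crosses the cut in one of the two directions. The matrices $\E[W(\tau)\mid\F(sB)]$ are doubly stochastic, so each carries the same total weight across the cut in both directions. Hence
\[
Q=\max_{sB<\tau\le(s+1)B}\ \sum_{i\notin S,\,j\in S}w_{ij}(\tau)
\]
satisfies $\E[Q\mid\F(sB)]\ge\gamma$. Since $Q\le n$, we have $\Pr(Q\ge\gamma/2\mid\F(sB))\ge\gamma/(2n)$. On this event, some crossing entry is at least $\gamma/(2n^2)$. Conditioning on $\F(t)$ completes the proof. \qed

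{\it Proof of Proposition~\ref{prop:online}:} Let $\X=[-R/2,R/2]$, and let $\mathcal L$ be the Laplacian of the path $1,2,\dots,n$. At each multiple of $B$, independently with probability $p$, the path is activated and $W(t)=I-\mathcal L/3$. At all other steps, $W(t)=I$. This network is $(B,p,\frac13)$-connected.

Let $h=\lfloor n/2\rfloor\ge n/3$. Divide the $T$ steps into blocks by ending a block at every $h$th activation and at step $T$. Let $T_1,\dots,T_N$ be the block lengths, so that $\E N\le1+pT/(hB)$. In block $s$, the agents $i>h$ have the loss $G\sigma_sz$, where the $\sigma_s$ are independent uniform signs. The other agents have zero loss.

Agent $1$ is at distance at least $h$ from every agent with a nonzero loss. Its plays in block $s$ are therefore independent of $\sigma_s$ given the network, and its expected total loss is zero. At least half of the agents have a nonzero loss, so the best fixed point has total loss at most $-\frac{RG}4|\sum_s\sigma_sT_s|$. The inequalities of Khintchine, Cauchy--Schwarz, and Jensen give
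\[
\E\Big|\sum_s\sigma_sT_s\Big|\ge\E\sqrt{\tfrac12\textstyle\sum_sT_s^2}\ge\E\frac T{\sqrt{2N}}\ge\frac T{\sqrt{2+6pT/(nB)}},
\]
which proves the proposition. \qed

\end{document}
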